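\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathcal{C}}
\newcommand{\Set}{\mathsf{Set}}
\newcommand{\inl}{\mathsf{inl}}
\newcommand{\inr}{\mathsf{inr}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\Id}{\mathsf{Id}}

\title{A Short Proof of the Coproduct Formula\\ for Free Corecursive Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

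\begin{document}
\maketitle

\begin{abstract}
  Let $H$ be an endofunctor of a hyper-extensive category that preserves
  countable coproducts and has a terminal coalgebra $\nu H$. Ad\'amek and
  Milius proved that $\coprod_{n<\omega}H^nY+\nu H$ is both the free
  completely iterative algebra (cia) and the free corecursive algebra on $Y$.
  We give a short proof from the definitions. One triangular system of
  equations yields both universal properties and shows that all corecursive
  algebras are cias. We also reprove their converse for finitary set functors,
  without presentations or trees. The argument shows that, for an arbitrary
  standard set functor, all corecursive algebras are cias iff the functor
  preserves binary unions.
\end{abstract}

\noindent\textbf{Keywords:} corecursive algebra, completely iterative algebra,
terminal coalgebra, hyper-extensive category

\section{Introduction}

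Unique solvability of recursive equations has served as a basis for semantics
since the work of Elgot~\cite{elgot}. For algebras of an endofunctor $H$ it
comes in two strengths. The \emph{corecursive algebras} of Capretta, Uustalu
and Vene~\cite{cuv09} have unique solutions of equations without parameters.
The \emph{completely iterative algebras} (\emph{cias}) of Milius~\cite{m05}
have them also when parameters are allowed. If the two classes agree, $H$ is
called a \emph{cia functor}.

Ad\'amek and Milius~\cite{am17} considered functors that preserve countable
coproducts on a hyper-extensive category. Their main theorem says that if such
a functor has a terminal coalgebra $\nu H$, then the free cia on $Y$ is
\[
  T=\coprod_{n<\omega}H^nY+\nu H .
\]
They show, moreover, that $H$ and all the functors $H(-)+Y$ are cia functors,
so that $T$ is the free corecursive algebra as well. Their proof decomposes a
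coalgebra $X\to HX+Y$ by two interlocked sequences of pullbacks and computes
the morphism $X\to T$ explicitly on each piece. Existence and uniqueness are
verified separately, the latter with a lemma on intersections of tails of a
coproduct. Freeness is then obtained from a theorem of~\cite{m05}. The cia
property takes a second explicit construction, with its own existence and
uniqueness arguments.

We prove all of this without computing any solution. A single recursion splits
$X$ into summands on which the equation for a solution becomes triangular: the
component $s_0$ is given, $s_{n+1}$ is a function of $s_n$, and one remaining
component satisfies an equation without parameters. Such a system has exactly
one solution in every corecursive algebra (Proposition~\ref{prop:key}). A short
induction shows that $T$ is corecursive. Complete iterativity, freeness and
terminality of $T$ are then three instances of that one proposition
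(Theorem~\ref{thm:main}).

The decomposition of $X$ is not new. It is the one reached in~\cite{am17}, and
similar ones occur in Ad\'amek et al.~\cite{abmv08} and Goncharov et
al.~\cite{gsrj}. Indeed, the theorem itself produces it, by pulling back the
summands of $T$. Our contribution is to dispense with the constructions and
auxiliary results that surround it in~\cite{am17}. A journal version of that
paper appeared as~\cite{am19}. Its abstract already states the cia property
without assuming a terminal coalgebra, so we claim no novelty for this point.
We have seen only the abstract of~\cite{am19}, and our comparisons refer to
the full version of~\cite{am17}.

Finally, we treat the converse proved in~\cite{am17}: a standard finitary cia
functor on $\Set$ has the form $W\times(-)+Y$. The original argument uses
reduced presentations, congruences on infinite trees and the description of
free corecursive algebras in~\cite{ahm14}. We replace it by one explicit
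corecursive algebra in which some equation has two solutions
(Section~\ref{sec:set}). Along the way we answer two questions posed
in~\cite{am17}, see Examples~\ref{ex:JT} and~\ref{ex:ultra}.

\section{Preliminaries}

Throughout, ``countable'' includes ``finite''. We write $0$ for the initial
object and $\inl$, $\inr$ for the injections of a binary coproduct.

\begin{definition}[\cite{abmv08}]\label{def:hyper}
  A category $\C$ with countable coproducts is \emph{hyper-extensive} if the
  following conditions hold.
  \begin{enumerate}[(1)]
  \item \emph{Universality}: the injections of a countable coproduct can be
    pulled back along any morphism, and the results again form a coproduct.
  \item \emph{Disjointness}: the injections of a countable coproduct are
    monic, and the pullback of two injections with different indices is $0$.
  \item \emph{Coherence}: if $b_n\colon B_n\to B$ $(n<\omega)$ are pairwise
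    disjoint coproduct injections, then $[b_n]\colon\coprod_n B_n\to B$ is a
    coproduct injection.
  \end{enumerate}
\end{definition}

Examples are sets, posets, graphs and all categories of presheaves.

\begin{notation}
  A \emph{summand} of $X$ is a subobject represented by a coproduct injection.
  A \emph{partition} of $X$ is a countable family of summands whose injections
  form a coproduct. For $f\colon Z\to X$ and a summand $S$ of $X$, we write
  $f^{-1}[S]$ for the summand of $Z$ obtained by pullback. We say that $f$
  \emph{avoids} $S$ if $f^{-1}[S]=0$. Thus two summands are disjoint iff the
  injection of one avoids the other.
\end{notation}

\begin{remark}\label{rem:rules}
  We use three rules, none of which needs coherence.
  \begin{enumerate}[(R1)]
  \item \emph{A composite $g\cdot f$ avoids $S$ iff $f$ avoids $g^{-1}[S]$.
      This is the case whenever $g$ avoids $S$.}

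    Indeed, pullbacks compose. Moreover, an object with a morphism into $0$ is
    initial, by universality of the empty coproduct (cf.~\cite{clw93}).

  \item \emph{A morphism $f\colon Z\to X$ factorizes through a given member of
      a partition of $X$ iff it avoids all the other members.}

    Necessity follows from disjointness and (R1). For sufficiency, pull the
    partition back along $f$. All the other members become initial, so the
    given one becomes all of $Z$.

  \item \emph{Let $H$ preserve countable coproducts, and hence summands and
      partitions. If $f\colon Z\to X$ avoids $S$, then $Hf$ avoids $HS$.}

    Write $X=S+S'$. By (R2), $f$ factorizes through $S'$. So $Hf$ factorizes
    through $HS'$, and (R2) applies again.
  \end{enumerate}
\end{remark}

\begin{definition}[\cite{cuv09,m05,am17}]
  Let $a\colon HA\to A$ be an algebra for an endofunctor $H$.
  \begin{enumerate}[(1)]
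  \item It is \emph{corecursive} if every coalgebra $c\colon Z\to HZ$ has
    exactly one \emph{coalgebra-to-algebra morphism} into it, i.e., exactly
    one $s\colon Z\to A$ with $s=a\cdot Hs\cdot c$.
  \item It is a \emph{cia} if every $e\colon X\to HX+A$ has exactly one
    \emph{solution}, i.e., exactly one $s\colon X\to A$ with
    $s=[a\cdot Hs,\id_A]\cdot e$.
  \end{enumerate}
  Taking $e=\inl\cdot c$ shows that cias are corecursive. If the converse
  holds, $H$ is a \emph{cia functor}.
\end{definition}

Free cias and free corecursive algebras are understood with respect to all
morphisms of $H$-algebras.

\section{Functors Preserving Countable Coproducts}\label{sec:main}

\begin{assumption}\label{ass:main}
  In this section $\C$ is hyper-extensive and $H\colon\C\to\C$ preserves
  countable coproducts.
\end{assumption}

Think of a morphism $e\colon X\to HX+Y$ as a system in which each state either
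makes a step or halts with a result in $Y$. We sort the states by the number of
steps they make.

\begin{lemma}\label{lem:part}
  For every $e\colon X\to HX+Y$ there is a partition $i_n\colon X_n\to X$
  $(n\le\omega)$ such that $e$ restricts to morphisms
  \[
    e_0\colon X_0\to Y,\qquad
    e_{n+1}\colon X_{n+1}\to HX_n\quad(n<\omega),\qquad
    e_\omega\colon X_\omega\to HX_\omega .
  \]
\end{lemma}

\begin{proof}
  We regard $Y$, and $HS$ for every summand $S$ of $X$, as summands of $HX+Y$.
  Put
  \[
    X_0=e^{-1}[Y]\qquad\text{and}\qquad X_{n+1}=e^{-1}[HX_n],
  \]
  and let $e_0$ and $e_{n+1}$ be the pullback projections. Since $Y$ is
  disjoint from $HX_n$, the summand $X_0$ is disjoint from every $X_{n+1}$
  by~(R1). If $X_m$ and $X_n$ are disjoint, then so are $X_{m+1}$ and
  $X_{n+1}$, by (R3) and~(R1). Hence the $X_n$ $(n<\omega)$ are pairwise
  disjoint, and coherence provides a summand $X_\omega$ completing them to a
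  partition.

  As $i_\omega$ avoids all $X_n$ $(n<\omega)$, the morphism $e\cdot i_\omega$
  avoids $Y$ and all $HX_n$ $(n<\omega)$ by~(R1). Together with $HX_\omega$
  these form a partition of $HX+Y$. So $e\cdot i_\omega$ factorizes through
  $HX_\omega$ by~(R2).
\end{proof}

\begin{proposition}\label{prop:key}
  Let $(A,a)$ be a corecursive algebra. For all $e\colon X\to HX+Y$ and
  $y\colon Y\to A$ there is exactly one $s\colon X\to A$ with
  \begin{equation}\label{eq:sol}
    s=[a\cdot Hs,\,y]\cdot e .
  \end{equation}
\end{proposition}

\begin{proof}
  Take the partition of Lemma~\ref{lem:part}. To give $s$ is to give its
  components $s_n=s\cdot i_n$ $(n\le\omega)$, and in components
  \eqref{eq:sol} reads
  \[
    s_0=y\cdot e_0,\qquad
    s_{n+1}=a\cdot Hs_n\cdot e_{n+1}\quad(n<\omega),\qquad
    s_\omega=a\cdot Hs_\omega\cdot e_\omega .
  \]
  The first two equations define $(s_n)_{n<\omega}$ by recursion. The third
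  involves only $s_\omega$ and has exactly one solution, because $A$ is
  corecursive.
\end{proof}

\begin{notation}\label{not:T}
  Suppose that $H$ has a terminal coalgebra $t\colon\nu H\to H(\nu H)$. Then
  $t$ is invertible by Lambek's Lemma~\cite{lambek68}. For an object $Y$, let
  $T$ be the coproduct of the objects $T_n=H^nY$ $(n<\omega)$ and
  $T_\omega=\nu H$, with injections $j_n$ $(n\le\omega)$. Define
  $\eta\colon Y\to T$ and $\tau\colon HT\to T$ by
  \[
    \eta=j_0,\qquad
    \tau\cdot Hj_n=j_{n+1}\quad(n<\omega),\qquad
    \tau\cdot Hj_\omega=j_\omega\cdot t^{-1}.
  \]
  In other words, $T=H^*Y+\nu H$ and $\tau=\varphi_Y+t^{-1}$, where
  $H^*Y=\coprod_{n<\omega}H^nY$ is the free algebra on $Y$~\cite{am74} and
  $\varphi_Y$ is its structure.

  The morphism $[\tau,\eta]\colon HT+Y\to T$ maps the members $Y$, $HT_n$,
  $HT_\omega$ of a partition of its domain isomorphically onto $T_0$,
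  $T_{n+1}$, $T_\omega$, respectively. It therefore has an inverse
  $\alpha\colon T\to HT+Y$, and
  \begin{equation}\label{eq:tau}
    \tau^{-1}[T_0]=0,\qquad \tau^{-1}[T_{n+1}]=HT_n\quad(n<\omega).
  \end{equation}
\end{notation}

\begin{theorem}[Ad\'amek and Milius~\cite{am17}]\label{thm:main}
  If $H$ has a terminal coalgebra, then
  \[
    T=H^*Y+\nu H,
  \]
  with structure $\tau$ and universal morphism $\eta$, is both the free cia
  and the free corecursive algebra on $Y$. Moreover, $(T,\alpha)$ is the
  terminal coalgebra for $H(-)+Y$.
\end{theorem}

\begin{proof}
  (a) \emph{The algebra $T$ is corecursive.} Let $c\colon Z\to HZ$ be a
  coalgebra, and suppose that $s=\tau\cdot Hs\cdot c$. By \eqref{eq:tau}
  and~(R1), $s$ avoids $T_0$. If $s$ avoids $T_n$, then $Hs$ avoids
  $HT_n=\tau^{-1}[T_{n+1}]$ by~(R3), so $s$ avoids $T_{n+1}$ by~(R1). Hence
  (R2) gives $s=j_\omega\cdot k$ for some $k\colon Z\to\nu H$. Since
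  $j_\omega$ is monic, a morphism of this form satisfies
  $s=\tau\cdot Hs\cdot c$ iff $k=t^{-1}\cdot Hk\cdot c$. There is exactly one
  such $k$, because $\nu H$ is terminal.

  \smallskip\noindent
  (b) \emph{It is a cia.} Apply Proposition~\ref{prop:key} to $(T,\tau)$ and
  $y=\id_T$.

  \smallskip\noindent
  (c) \emph{Freeness.} Let $(A,a)$ be a corecursive algebra, for instance a
  cia, and let $y\colon Y\to A$. A morphism $h\colon T\to A$ is an algebra
  morphism with $h\cdot\eta=y$ iff $h\cdot[\tau,\eta]=[a\cdot Hh,y]$, that is,
  iff $h=[a\cdot Hh,y]\cdot\alpha$. Apply Proposition~\ref{prop:key} to
  $e=\alpha$.

  \smallskip\noindent
  (d) \emph{Terminality.} A morphism $h$ is a coalgebra morphism from
  $e\colon X\to HX+Y$ to $(T,\alpha)$ iff $h=[\tau\cdot Hh,\eta]\cdot e$.
  Apply Proposition~\ref{prop:key} to $(T,\tau)$ and $y=\eta$.
\end{proof}

\begin{example}
  For $HX=\Sigma\times X$ on $\Set$ we get $T=\Sigma^*\times Y+\Sigma^\omega$.
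  The states in $X_n$ emit $n$ letters and then halt, and those in $X_\omega$
  emit a stream.
\end{example}

\section{Corecursive vs.~Completely Iterative Algebras}

The cia property is another instance of Proposition~\ref{prop:key}.

\begin{corollary}[\cite{am17,am19}]\label{cor:cia}
  Under Assumption~\ref{ass:main}, $H$ is a cia functor, and so is $H(-)+Y$
  for every object $Y$.
\end{corollary}

\begin{proof}
  For $H$, take $y=\id_A$ in Proposition~\ref{prop:key}. Now let
  $[a,y]\colon HA+Y\to A$ be corecursive for $H(-)+Y$. Considering coalgebras
  of the form $\inl\cdot c$, we see that $(A,a)$ is corecursive for $H$. Given
  $e\colon X\to HX+Y+A$, apply the proposition to $[y,\id_A]\colon Y+A\to A$.
\end{proof}

Coherence was used only once, to obtain $X_\omega$. We show that this use
cannot be avoided. The phenomenon is akin to the role of the limited principle
of omniscience in constructive accounts of iteration, for which see
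Goncharov~\cite{g21}.

\begin{proposition}\label{prop:nec}
  Let $\C$ have a terminal object $1$ and universal, disjoint countable
  coproducts. For $H=\Id$ and $Y=1$, the algebra $T$ of Notation~\ref{not:T}
  is corecursive. If it is a cia, then $\C$ is hyper-extensive.
\end{proposition}

\begin{proof}
  We have $\nu\Id=1$, and part~(a) of the proof of Theorem~\ref{thm:main} does
  not use coherence. So $T$ is corecursive.

  Suppose that $T$ is a cia. Let $B_n$ $(n<\omega)$ be pairwise disjoint
  summands of an object $B$, say $B=B_n+B_n'$, and put
  $X=\coprod_{n<\omega}B$. Define $e\colon X\to X+T$ on the $n$-th copy of $B$
  as follows: on $B_n$ it is $B_n\to1\xrightarrow{\eta}T$, and on $B_n'$ it is
  the injection into the $(n+1)$-st copy. The solution of $e$ is a sequence of
  morphisms $s_n\colon B\to T$ such that $s_n$ maps $B_n$ into $T_0$ and
  agrees with $\tau\cdot s_{n+1}$ on $B_n'$. By~\eqref{eq:tau},
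  \[
    s_n^{-1}[T_0]=B_n
    \qquad\text{and}\qquad
    s_n^{-1}[T_{m+1}]=B_n'\cap s_{n+1}^{-1}[T_m].
  \]
  Since $B_{n+m+1}\subseteq B_n'$ by~(R2), induction on $m$ yields
  $s_n^{-1}[T_m]=B_{n+m}$ for all $n,m<\omega$. Pulling the partition of $T$
  back along $s_0$, we get $B=\coprod_{m<\omega}B_m+s_0^{-1}[T_\omega]$. This
  proves coherence.
\end{proof}

\begin{example}\label{ex:JT}
  It is asked in~\cite{am17} whether the results extend to all extensive
  locally presentable categories. They do not. J\'onsson--Tarski algebras
  (sets $A$ with a bijection $A\times A\to A$) form a finitary variety, hence
  a locally presentable category. Its coproducts are universal and disjoint,
  but it is not hyper-extensive~\cite{abmv08}. By
  Proposition~\ref{prop:nec}, both Theorem~\ref{thm:main} and
  Corollary~\ref{cor:cia} fail there for $H=\Id$.
\end{example}

\section{Set Functors}\label{sec:set}

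We turn to the converse of Corollary~\ref{cor:cia}, under the same convention
as in~\cite{am17}.

\begin{assumption}
  In this section $H$ is a \emph{standard} set functor: it preserves inclusion
  maps, and $H(S\cap S')=HS\cap HS'$ for all sets $S$ and $S'$.
\end{assumption}

On nonempty sets, every set functor is naturally isomorphic to a standard
one~\cite{at90}. Note that if a map $f$ takes its values in a subset $S$, then
$Hf$ takes its values in $HS$. The functor $H$ is \emph{finitary} if each
element of $HX$ lies in $HS$ for some finite $S\subseteq X$.

The idea is best seen for $HX=X\times X$. On $\{p,q,0\}$ put $p*q=p$, and let
all other products be $0$. This algebra is corecursive, yet $x=x*q$ has the two
solutions $p$ and $0$. We recall this example from the literature on
corecursive algebras and do not claim it; see~\cite{cuv09} for counterexamples
separating the two notions, and \cite[Section~2]{ahm14} for corecursive binary
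algebras. An equation of the same shape is used in~\cite{am17}. Our observation
is that the example can be imitated whenever $H$ fails to preserve a binary
union.

\begin{proposition}\label{prop:union}
  If $H$ is a cia functor, then $H(P\cup Q)=HP\cup HQ$ for all sets $P$
  and~$Q$.
\end{proposition}

\begin{proof}
  Suppose that $u\in H(P\cup Q)$ lies neither in $HP$ nor in $HQ$. Then
  $P\neq\emptyset$. Replacing $Q$ by $Q\setminus P$, we may assume that $P$
  and $Q$ are disjoint. Choose copies $Q_p$ $(p\in P)$ of $Q$, disjoint from
  each other and from $P$. Let $u_p\in H(P\cup Q_p)$ correspond to $u$ under
  the evident bijection $P\cup Q\cong P\cup Q_p$, so that $u_p$ lies neither
  in $HP$ nor in $HQ_p$. Since $H$ preserves intersections,
  \begin{equation}\label{eq:up}
    u_p\notin HS\quad\text{whenever $S$ is disjoint from $P$ or from $Q_p$.}
  \end{equation}
  In particular, the $u_p$ are pairwise distinct. Put $R=\bigcup_pQ_p$ and
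  $A=P\cup R\cup\{0\}$, where $0$ is a new element. Define $a\colon HA\to A$
  by
  \[
    a(u_p)=p\quad(p\in P),\qquad a(v)=0\quad\text{for all other $v$}.
  \]
  By~\eqref{eq:up}, $a$ is constantly $0$ on $H(P\cup\{0\})$ and on
  $H(R\cup\{0\})$.

  \smallskip\noindent
  (a) \emph{The algebra $A$ is corecursive.} Let $c\colon Z\to HZ$ be a
  coalgebra. If $s\colon Z\to A$ takes its values in $P\cup\{0\}$, then
  $a\cdot Hs\cdot c$ is constantly $0$. Every coalgebra-to-algebra morphism
  takes its values there, because $a$ does. So the constant map $0$ is the
  unique one.

  \smallskip\noindent
  (b) \emph{It is not a cia.} Put $X=P\cup R$, and define $e\colon X\to HX+A$
  by $e(p)=\inl(u_p)$ for $p\in P$ and $e(r)=\inr(r)$ for $r\in R$. The
  inclusion $X\hookrightarrow A$ is a solution. So is the map $s$ that is $0$
  on $P$ and the identity on $R$, since $Hs$ takes its values in
  $H(R\cup\{0\})$. These solutions differ because $P\ne\emptyset$.
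\end{proof}

\begin{theorem}[Ad\'amek and Milius~\cite{am17}]\label{thm:fin}
  If $H$ is finitary, the following are equivalent:
  \begin{enumerate}[(1)]
  \item $H$ is a cia functor;
  \item $H\cong H_0(-)+Y$ for a set $Y$ and a functor $H_0$ preserving
    countable coproducts;
  \item $H\cong W\times(-)+Y$ for sets $W$ and $Y$.
  \end{enumerate}
\end{theorem}

\begin{proof}
  The implication (3)$\Rightarrow$(2) is clear, and (2)$\Rightarrow$(1) is
  Corollary~\ref{cor:cia}.

  (1)$\Rightarrow$(3). Put $Y=H\emptyset$ and $W=H1\setminus Y$. Every map
  $Hf$ fixes $Y$ pointwise, since $H$ preserves inclusions. Finitarity and
  Proposition~\ref{prop:union} give $HX=Y\cup\bigcup_{x\in X}H\{x\}$, and we
  have $H\{x\}\cap H\{x'\}=Y$ for $x\ne x'$. Regard $x\in X$ as a map
  $1\to X$. Then $Hx$ maps $H1$ bijectively onto $H\{x\}$, hence $W$
  bijectively onto $H\{x\}\setminus Y$. Therefore
  \[
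    W\times X+Y\to HX,\qquad (w,x)\mapsto Hx(w),\quad y\mapsto y,
  \]
  is a bijection. It is natural in $X$ because $Hf\cdot Hx=H(f(x))$.
\end{proof}

Without finitarity, the condition of Proposition~\ref{prop:union} is still
sufficient. This follows by making the recursion of Section~\ref{sec:main}
transfinite, as is usual for well-founded coalgebras~\cite{taylor99}.

\begin{theorem}\label{thm:set}
  A standard set functor is a cia functor iff it preserves binary unions.
\end{theorem}

\begin{proof}
  Necessity is Proposition~\ref{prop:union}. For sufficiency, let $(A,a)$ be
  corecursive and let $e\colon X\to HX+A$. For ordinals $i$ define
  \[
    V_i=e^{-1}[HV_{<i}+A],\qquad\text{where } V_{<i}=\bigcup_{j<i}V_j .
  \]
  This increasing chain of subsets of $X$ stabilizes at a set $V$ with
  $V=e^{-1}[HV+A]$. Put $D=X\setminus V$. As $HX=HV\cup HD$, the map $e$
  restricts to a coalgebra $D\to HD$. The equation
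  $s=[a\cdot Hs,\id_A]\cdot e$ thus splits into two independent parts. On $V$
  it defines $s$ by transfinite recursion, since it expresses the values on
  $V_i\setminus V_{<i}$ in terms of those on $V_{<i}$. On $D$ it asks for a
  coalgebra-to-algebra morphism, of which there is exactly one.
\end{proof}

\begin{example}\label{ex:ultra}
  In~\cite{am17} measurable cardinals are used to show that
  Theorem~\ref{thm:fin} fails for non-finitary functors, and it is asked
  whether such an assumption is needed. It is not. Let $U$ be the ultrafilter
  functor, and for $S\subseteq X$ identify $US$ with the set of ultrafilters
  on $X$ containing $S$. Every ultrafilter contains $S$ or its complement, so
  the sufficiency proof above applies and $U$ is a cia functor. But
  $U\emptyset=\emptyset$, and $U$ does not preserve the coproduct
  $\coprod_{n<\omega}1$. Hence conditions (2) and~(3) of
  Theorem~\ref{thm:fin} both fail.
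\end{example}

\section{Conclusions and Open Problems}

For a functor preserving countable coproducts on a hyper-extensive category, a
recursive equation with parameters consists of an ordinary recursion and an
equation without parameters. This observation, together with the
corecursiveness of $H^*Y+\nu H$, proves the theorem of Ad\'amek and Milius.
Coherence enters at a single step and cannot be dropped.

Among standard set functors, the cia functors are those preserving binary
unions. Our proof of necessity defines an algebra by cases on elements, and we
do not know a corresponding characterization for posets or for presheaf
categories. Nor have we addressed the problem, raised in~\cite{am17}, of finding
one result that covers both Theorem~\ref{thm:main} and the description of free
corecursive algebras for accessible functors in~\cite{ahm14}.

\end{document}
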